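\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rec}[lem]{Recollection}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{quest}[lem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\Cpr}{\mathfrak{C}^{\mathrm{pr}}}
\newcommand{\Cp}{\mathfrak{C}_{p}}
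\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title[The telescope conjecture for global representations and FI-modules]{A short proof of the telescope conjecture for global representations and FI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P.~Xu's theorem that, in characteristic zero, the telescope conjecture holds for derived $\FI$-modules and for derived global representations of three families: cyclic groups of prime order with the trivial group, cyclic $p$-groups, and elementary abelian $p$-groups. The main tools are averaging over finite groups and the shift functor. We also recover Xu's classification of localizing ideals for the two cyclic families. For elementary abelian $p$-groups and for $\FI$-modules, the classification he states is false: we construct two distinct localizing ideals with the same support. We prove that it holds for ideals generated by bounded complexes.
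\end{abstract}

\maketitle

\section{Introduction}

The telescope conjecture for a compactly generated tensor triangulated category asserts that its smashing ideals are generated by compact objects. Since Neeman's proof for commutative noetherian rings \cite{Nee92a}, the usual route has been to classify all localizing ideals by their supports and then pick out the smashing ones. The general theories that do this require compact objects to be rigid. Categories of diagrams with the pointwise tensor product rarely satisfy this requirement and need separate arguments; see \cite{Sab25} for path algebras.

Global representations are an example. Fix a field $k$ of characteristic zero and a family $\cU$ of finite groups, viewed as a category whose morphisms are conjugacy classes of surjections. Put
\[
\mathrm{A}(\cU)=\mathrm{Fun}(\cU^{op},\mathrm{Mod}\,k),\qquad \mathrm{D}(\cU)=\mathrm{D}(\mathrm{A}(\cU)).
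\]
Pol and Strickland \cite{PS22} studied $\mathrm{A}(\cU)$. Barrero, Barthel, Pol, Strickland and Williamson \cite{BBP+25a,BBP+25b} developed the theory of $\mathrm{D}(\cU)$ and computed many Balmer spectra. The closest work to ours is that of P.~Xu \cite{Xu26b}. He treats $\FI$-modules and three families: the family $\Cpr$ of the trivial group and the cyclic groups of prime order, the family $\Cp$ of cyclic $p$-groups, and the family $E_p$ of elementary abelian $p$-groups. Our purpose is to simplify his proofs and to correct one of his statements.

Below, support means homological support. For $\Cp$, $E_p$ and $\FI$ we add a point $\infty$, which records whether the homology is non-torsion (Definition~\ref{df:supp}). The first two results are Theorems 1.1 and 1.2 of \cite{Xu26b}.

\begin{thm}\label{thm:A}
Taking supports gives a bijection
\[
\{\text{localizing ideals of }\mathrm{D}(\Cpr)\}\simeq\{\text{subsets of }\Spc(\mathrm{D}(\Cpr)^c)\}.
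\]
\end{thm}

\begin{thm}\label{thm:B}
Taking supports gives bijections
\begin{align*}
\{\text{localizing ideals of }\mathrm{D}(\Cp)\}&\simeq\{\text{localizing ideals of }\mathrm{A}(\Cp)\}\\
&\simeq\{\text{open subsets of }\Spc(\mathrm{D}(\Cp)^c)\}.
\end{align*}
\end{thm}

In the other two cases the parameter space is the spectrum of the abelian category $\cA^c$ of finitely generated modules, studied in \cite{Xu26a}.

\begin{thm}\label{thm:C}
Let $\cA$ be $\mathrm{A}(E_p)$ or the category of $\FI$-modules, and let $\cD=\mathrm{D}(\cA)$.
\begin{enumerate}
\item Taking supports gives bijections
\begin{gather*}
\{\text{localizing ideals of }\cD\text{ generated by bounded complexes}\}\\
\simeq\{\text{localizing ideals of }\cA\}\simeq\{\text{open subsets of }\Spc(\cA^c)\}.
\end{gather*}
The first class includes every localizing ideal that contains an object with non-torsion homology.
\item There are two distinct localizing ideals of $\cD$ with the same support and the same intersection with $\cA$.
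\end{enumerate}
\end{thm}

Theorem 1.3 of \cite{Xu26b} asserts the bijections in (1) without the words ``generated by bounded complexes''. \emph{We do not prove that statement: by (2), it is false.} Remark~\ref{rem:gap} locates the faulty step. The telescope conjecture \cite[Theorem 1.4]{Xu26b} was deduced from that statement, but it is nevertheless true in full.

\begin{thm}\label{thm:D}
In each of $\mathrm{D}(\Cpr)$, $\mathrm{D}(\Cp)$, $\mathrm{D}(E_p)$ and the derived category of $\FI$-modules, every smashing ideal is compactly generated.
\end{thm}

The proof rests on three short arguments.
\begin{itemize}
\item Attaching finitely many cells gives compact generators for the ideal of complexes that are acyclic at a given finite set of objects (Proposition~\ref{prop:cells}).
\item Averaging shows that a complex with non-torsion homology generates almost all representable modules (Proposition~\ref{prop:average}).
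\item For $E_p$ and $\FI$, an infinite shift shows that a complex with torsion homology has no nonzero map to a free module (Proposition~\ref{prop:shift}).
\end{itemize}
The division into torsion and non-torsion ideals follows \cite{Xu26b}. The proof there also uses the injectivity of projective modules, the existence of non-torsion homology in nonzero perfect complexes, the classification of thick ideals, and derived Gabriel quotients. We use none of these, and Theorem~\ref{thm:D} does not need noetherianity either. The spectra in Theorems~\ref{thm:A}--\ref{thm:C}, known from \cite{BBP+25b,Xu26a}, come out as a consequence.

\medskip
\noindent\textbf{Conventions}: The field $k$ has characteristic zero. Complexes are graded homologically, and $\Hom^*(X,Y)=\bigoplus_t\Hom_{\cD}(X,\Sigma^tY)$. We write $\Loc\langle-\rangle$ and $\Loc_\otimes\langle-\rangle$ for the localizing subcategory and the localizing ideal generated by a class of objects.

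\section{Preliminaries}

We first fix notation covering all our categories and recall the general results we need. We then prove two facts about supports that hold in every case.

\subsection{Global representations and $\FI$-modules}

\begin{rec}
Let $\cC$ be a skeleton of $\cU^{op}$ or of the category $\FI$ of finite sets and injections. Its morphism sets are finite, and each $G_c=\cC(c,c)$ is a group. Its objects are partially ordered by putting $c\le d$ when $\cC(c,d)\neq\emptyset$. A \emph{module} is a functor $\cC\to\mathrm{Mod}\,k$. We write $\cA$ for the category of modules and $\cD$ for its derived category. Tensor products are pointwise, and the unit $\one$ is the constant module $k$.

The representable module $e_c=k[\cC(c,-)]$ is projective, so
\[
\Hom_{\cD}(\Sigma^te_c,X)=H_tX(c).
\]
Thus the $e_c$ are compact generators of $\cD$. A \emph{free} module is a direct sum of representable ones. For a complex $V$ of $k[G_c]$-modules, let $\chi_{c,V}$ be the complex with value $V$ at $c$ and zero elsewhere. Put $\chi_c=\chi_{c,k[G_c]}$.
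\end{rec}

\begin{rec}
We call $\Cp^{op}$, $E_p^{op}$ and $\FI$ the \emph{chain cases}. Duality identifies $E_p^{op}$ with the category $\VI$ of finite-dimensional $\mathbb{F}_p$-vector spaces and linear injections. In each chain case the ordered set of objects is $\NN$, whose elements we call \emph{levels}, and
\begin{equation}\label{eq:trans}
G_n\text{ acts transitively on }\cC(m,n)\text{ for all }m\le n.
\end{equation}
There are standard morphisms $n\to n+1$, given by reduction modulo $p^n$ for $\Cp$ and by the standard inclusions for $\VI$ and $\FI$. Using them, put
\[
X(\infty)=\colim_n X(n).
\]
A module $M$ is \emph{torsion} if $M(\infty)=0$. By \eqref{eq:trans}, this means that each element is killed by some morphism. We write $X_{\ge m}\subseteq X$ for the subcomplex that agrees with $X$ in levels $\ge m$ and is zero in lower levels.
\end{rec}

\begin{df}\label{df:supp}
In the chain cases let $\Omega=\NN^*=\NN\cup\{\infty\}$, the one-point compactification of $\NN$. Otherwise let $\Omega$ be the set of objects of $\cC$. For $\Cpr$ this is $\PP^*=\PP\cup\{1\}$, which we regard as the one-point compactification of the set $\PP$ of primes, with $1$ as the point at infinity. Define
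\[
\supp X=\{\omega\in\Omega\mid H_*X(\omega)\neq0\}.
\]
The support of a class of objects is the union of their supports. For $S\subseteq\Omega$, put
\[
\cD_S=\{X\in\cD\mid\supp X\subseteq S\},\qquad \cA_S=\cA\cap\cD_S.
\]
\end{df}

Evaluation at a point of $\Omega$ is exact and preserves sums and tensor products. Hence each $\cD_S$ is a localizing ideal, and $\supp(X\otimes Y)=\supp X\cap\supp Y$.

\subsection{Smashing ideals and spectra}

A localizing ideal $\cL\subseteq\cD$ is \emph{smashing} if $\cD\to\cD/\cL$ has a right adjoint and the right orthogonal $\cL^\perp$ is closed under sums. It is \emph{compactly generated} if $\cL=\Loc\langle\mathcal{G}\rangle$ for a set $\mathcal{G}$ of compact objects of $\cD$.

\begin{rec}\label{rec:neeman}
Let $\mathcal{G}$ be a set of compact objects. By \cite{Nee92b}, $\Loc\langle\mathcal{G}\rangle$ is smashing, and its intersection with $\cD^c$ is the thick subcategory generated by $\mathcal{G}$. Moreover, every $X$ lies in a triangle $X'\to X\to X''$ with $X'\in\Loc\langle\mathcal{G}\rangle$ and $\Hom^*(\mathcal{G},X'')=0$. This gives the following \emph{generation criterion}: a localizing subcategory $\cL\supseteq\mathcal{G}$ equals $\Loc\langle\mathcal{G}\rangle$ if no nonzero $X\in\cL$ satisfies $\Hom^*(\mathcal{G},X)=0$.
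\end{rec}

\begin{rec}\label{rec:spc}
Spectra will be formed in two situations.
\begin{enumerate}
\item[(a)] For $\Cpr$ and $\Cp$, let $(\cT,\cK)=(\cD,\cD^c)$. Here $\cK$ is closed under tensor products \cite{BBP+25a}. Its \emph{ideals} are its thick tensor ideals.
\item[(b)] For $\VI$ and $\FI$, let $(\cT,\cK)=(\cA,\cA^c)$. Submodules of finitely generated modules are finitely generated \cite{CEF15,GL15a}. Also $\cK$ is closed under tensor products, since $e_m\otimes e_n$ is generated in levels $\le m+n$. Its \emph{ideals} are its Serre tensor ideals.
\end{enumerate}
A localizing ideal of $\cA$ is a Serre tensor ideal closed under sums. In both situations, intersecting with $\cK$ is an order isomorphism from the localizing ideals of $\cT$ generated by objects of $\cK$ to the ideals of $\cK$. Without the tensor condition, this is Recollection~\ref{rec:neeman} in case (a) and Gabriel's correspondence \cite{Gab62} in case (b). The tensor condition is preserved because $\otimes$ is exact and commutes with sums, and $\cK$ generates $\cT$.

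The space $\Spc(\cK)$ consists of the prime ideals $\mathfrak{p}$ of $\cK$. The sets $\{\mathfrak{p}\mid X\notin\mathfrak{p}\}$ form a basis of closed sets.
\end{rec}

The next lemma is a case of the reconstruction theorems of \cite{Bal05,BKS07}. It serves only to identify $\Omega$ with a spectrum.

\begin{lem}\label{lem:spc}
In the setting of Recollection~\ref{rec:spc}, suppose that support is a bijection from the localizing ideals of $\cT$ generated by objects of $\cK$ to the open subsets of $\Omega$, with inverse $S\mapsto\cT_S$. Then $\omega\mapsto\cK\cap\cT_{\Omega\setminus\{\omega\}}$ is a homeomorphism $\Omega\to\Spc(\cK)$.
\end{lem}

\begin{proof}
The map $S\mapsto\cK_S=\cK\cap\cT_S$ is an order isomorphism from open sets to ideals of $\cK$, and the ideal generated by $X$ is $\cK_{\supp X}$. The ideals generated by one object are the compact elements of the lattice of ideals. So the supports of objects of $\cK$ are exactly the compact open, that is, clopen, subsets of $\Omega$.

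The ideal $\cK_{\Omega\setminus\{\omega\}}$ is prime by the formula for $\supp(X\otimes Y)$. If $S$ omits two points, separate them by complementary clopen sets $\supp X$ and $\supp Y$. Then $X\otimes Y=0$ and $X,Y\notin\cK_S$, so $\cK_S$ is not prime. Our map is therefore a bijection. It is a homeomorphism because the clopen sets form a basis of closed sets of $\Omega$.
\end{proof}

\subsection{Finite and cofinite supports}

The following lemma is essentially \cite[Proposition 3.2]{Xu26b}; see also \cite[Proposition 5.2]{BBP+25b}.

\begin{lem}\label{lem:finite}
Let $\cL$ be a localizing ideal, and let $X$ be a complex with $X(c)=0$ for all but finitely many $c$. If $\supp X\subseteq\supp\cL$, then $X\in\cL$.
\end{lem}

\begin{proof}
If $c$ is maximal with $X(c)\neq0$, then $\chi_{c,X(c)}$ is a subcomplex of $X$. By induction we may therefore assume that $X=\chi_{c,W}$ with $W$ not acyclic. Choose $Y\in\cL$ with $c\in\supp Y$. Then $\chi_{c,Y(c)}=Y\otimes\chi_{c,k}$ lies in $\cL$. By Maschke's theorem, a shift of some simple $k[G_c]$-module $V$ is a summand of $Y(c)$. Since $\dim V$ is invertible in $k$, the trivial module is a summand of $V\otimes V^*$. Hence $\chi_{c,k}\in\cL$, and so $X=X\otimes\chi_{c,k}\in\cL$.
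\end{proof}

\begin{prop}\label{prop:cells}
For every finite set $F$ of objects of $\cC$, the ideal $\cD_{\Omega\setminus F}$ is compactly generated.
\end{prop}

\begin{proof}
Let $K$ be a perfect complex, that is, a bounded complex of finitely generated projective modules. For $f\in F$, put
\[
R_fK=\mathrm{cone}\big(e_f\otimes_{k[G_f]}K(f)\longrightarrow K\big).
\]
By Maschke's theorem, the source is a bounded complex of summands of finite sums of copies of $e_f$. Thus $R_fK$ is perfect, and $\Hom^*(R_fK,X)=\Hom^*(K,X)$ for $X\in\cD_{\Omega\setminus F}$. Moreover, $R_fK$ is acyclic at $f$, and it agrees with $K$ at every $c$ with $f\not\le c$.

List $F=\{f_1,\dots,f_r\}$ so that $f_j\not\le f_i$ for $i<j$, and put $K_c=R_{f_r}\cdots R_{f_1}e_c$. Each $K_c$ is a compact object lying in $\cD_{\Omega\setminus F}$, and $\Hom^*(K_c,X)=H_*X(c)$ for every $X$ in this ideal. By the generation criterion, the $K_c$ generate it.
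\end{proof}

\section{Global representations of essentially finite families and $\Cpr$}

In this section we show that support classifies all localizing ideals for $\Cpr$, and we determine which of them are smashing. Families with finitely many isomorphism classes come at no extra cost.

\begin{thm}\label{thm:prime}
Let $\cU$ be essentially finite or equal to $\Cpr$. Support is a bijection from the localizing ideals of $\mathrm{D}(\cU)$ to the subsets of $\Omega$, with inverse $S\mapsto\cD_S$.
\end{thm}

\begin{proof}
We have $\supp\cD_S=S$ because $\supp\chi_c=\{c\}$. Let $\cL$ be a localizing ideal with support $S$, and let $X\in\cD_S$. If $\cU$ is essentially finite, Lemma~\ref{lem:finite} gives $X\in\cL$. For $\Cpr$, apply that lemma to the pieces of
\[
0\longrightarrow\bigoplus_{q\in\PP}\chi_{q,X(q)}\longrightarrow X\longrightarrow\chi_{1,X(1)}\longrightarrow0.\qedhere
\]
\end{proof}

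For essentially finite families, Proposition~\ref{prop:cells} now shows that every localizing ideal is compactly generated. For $\Cpr$ we use the comparison of sums and products from \cite[Proposition 3.13]{Xu26b}.

\begin{thm}\label{thm:primetel}
Let $\cU=\Cpr$ and $S\subseteq\PP^*$. If $S$ is open, then $\cD_S$ is compactly generated. Otherwise $\cD_S$ is not smashing. In particular, $\mathrm{D}(\Cpr)$ satisfies the telescope conjecture.
\end{thm}

\begin{proof}
If $1\notin S$, the $e_q$ with $q\in S$ generate $\cD_S$ by the generation criterion. If $S$ is cofinite, use Proposition~\ref{prop:cells}. This covers all open sets.

Otherwise $1\in S$ and $F=\PP\setminus S$ is infinite. For $q\in F$, let $Y_q$ be the quotient of $\one$ with support $\{1,q\}$. The functor
\[
\Hom_{\cA}(M,Y_q)=\Hom_k(M(q)_{G_q},k)
\]
is exact in $M$ and vanishes when $M(q)=0$. Hence $Y_q\in\cD_S^\perp$. If $\cD_S$ were smashing, then $\cD_S^\perp$ would contain the cokernel of the injection $\bigoplus_{q\in F}Y_q\to\prod_{q\in F}Y_q$. But this cokernel has support $\{1\}$, so it is a nonzero object of $\cD_S$, a contradiction.
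\end{proof}

Lemma~\ref{lem:spc} now gives $\Spc(\mathrm{D}(\Cpr)^c)\cong\PP^*$. Together with Theorem~\ref{thm:prime}, this proves Theorem~\ref{thm:A}.

\section{Non-torsion ideals and global representations of $\Cp$}

We first treat the three chain cases together, describing the localizing ideals whose support contains $\infty$ and all localizing ideals of $\cA$. We then complete the classification for $\Cp$.

In \cite[Lemma 7.10]{BBP+25a} and \cite[Proposition 6.10]{Xu26b}, a non-torsion class is used to split off a representable module. There the splitting comes from the injectivity of projective modules. We construct it directly, by the kind of averaging that shows $\one$ to be injective \cite[Section 3]{GL15b}.

\begin{prop}\label{prop:average}
In each chain case, if $\infty\in\supp X$, then there is an $m$ such that $e_d\in\Loc_\otimes\langle X\rangle$ for all $d\ge m$.
\end{prop}

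\begin{proof}
Let $M$ be a module. By \eqref{eq:trans}, all morphisms $n\to n'$ induce the same map $M(n)\to M(n')_{G_{n'}}$, and this map factors through $M(n)_{G_n}$. We may therefore form
\[
\overline{M}=\colim_n M(n)_{G_n},
\]
and $M$ maps naturally to the constant module with value $\overline{M}$. The functor $M\mapsto\overline{M}$ is exact, since $k$ has characteristic zero.

After shifting $X$, choose $x\in H_0X(m)$ with nonzero image in $H_0X(\infty)$. By \eqref{eq:trans}, $f_*x\neq0$ for every $f\colon m\to n$. Put
\[
Z=e_m\otimes X,\qquad z=[\id_m]\otimes x\in H_0Z(m).
\]
For $f\colon m\to n$, the average of $f_*z$ over $G_n$ is
\[
\frac{1}{|\cC(m,n)|}\sum_{h\in\cC(m,n)}[h]\otimes h_*x.
\]
This is nonzero because the $[h]$ are linearly independent. So $z$ has nonzero image in every $H_0Z(n)_{G_n}$ with $n\ge m$, and hence in $\overline{H_0Z}=H_0\overline{Z}$. Choose a chain map $\overline{Z}\to k$ sending this class to $1$. It yields a morphism $\lambda\colon Z\to\one$ with $\lambda(f_*z)=1$ for every $f$.

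Now let $d\ge m$ and choose $f\colon m\to d$. The class $[\id_d]\otimes f_*z$ defines a morphism $e_d\to e_d\otimes Z$ in $\cD$. Its composite with $\id\otimes\lambda$ fixes $[\id_d]$, so it is the identity. Thus $e_d$ is a retract of $e_d\otimes e_m\otimes X$.
\end{proof}

\begin{thm}\label{thm:nontorsion}
In each chain case, let $\cL$ be a localizing ideal of $\cD$ with support $S$. Then $S$ is open. If $\infty\in S$, then $\cL=\cD_S$, and $\cL$ is compactly generated.
\end{thm}

\begin{proof}
Every subset of $\NN$ is open, so assume $\infty\in S$. By Proposition~\ref{prop:average}, $\cL$ contains the $e_d$ with $d\ge m$, for some $m$. By the generation criterion, these generate $\cD_{[m,\infty]}$. In particular $[m,\infty]\subseteq S$, so $S$ is open. For $X\in\cD_S$ we have $X_{\ge m}\in\cD_{[m,\infty]}\subseteq\cL$, and $X/X_{\ge m}\in\cL$ by Lemma~\ref{lem:finite}. Hence $\cL=\cD_S$, and Proposition~\ref{prop:cells} applies.
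\end{proof}

\begin{cor}\label{cor:abelian}
In each chain case, a localizing ideal $\cL\subseteq\cD$ with support $S$ satisfies $\cL\cap\cA=\cA_S$. Moreover, support is a bijection from the localizing ideals of $\cA$ to the open subsets of $\NN^*$, with inverse $S\mapsto\cA_S$.
\end{cor}

\begin{proof}
For the first claim we may assume $\infty\notin S$, by Theorem~\ref{thm:nontorsion}. Let $M\in\cA_S$, and let $M_n$ be its largest submodule vanishing in levels $\ge n$. Each $M_n$ lies in $\cL$ by Lemma~\ref{lem:finite}. Since $M$ is torsion, \eqref{eq:trans} gives $M=\bigcup_nM_n$. The telescope sequence $0\to\bigoplus_nM_n\to\bigoplus_nM_n\to M\to0$ then shows that $M\in\cL$.

Let $\mathcal{B}$ be a localizing ideal of $\cA$. By the K\"unneth formula, the complexes with all homology in $\mathcal{B}$ form a localizing ideal of $\cD$, and its intersection with $\cA$ is $\mathcal{B}$. Hence $\mathcal{B}=\cA_S$ for an open set $S$. Finally, $\supp\cA_S=S$ for every open $S$, because $S$ is a union of sets $\{n\}=\supp\chi_n$ and $[m,\infty]=\supp e_m$.
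\end{proof}

\begin{lem}\label{lem:cyclic}
For $\Cp$, each $\chi_n$ is compact, and $\cD_S=\Loc\langle\chi_n\mid n\in S\rangle$ for every $S\subseteq\NN$.
\end{lem}

\begin{proof}
Put $Q_n=(e_n)_{\ge n+1}$, so that $\chi_n=e_n/Q_n$. The standard morphism $n\to n+1$ induces a map $e_{n+1}\to Q_n$. In each level $\ge n+1$, this is the reduction map
\[
k[(\ZZ/p^{n+1})^\times]\longrightarrow k[(\ZZ/p^{n})^\times].
\]
Averaging over its fibres gives a section of the map of modules. Thus $Q_n$ is a summand of $e_{n+1}$, and $\chi_n$ is compact.

Suppose that $X\in\cD_S$ satisfies $\Hom^*(\chi_n,X)=0$ for all $n\in S$. For $n\in S$, the transition map
\[
H_*X(n)=\Hom^*(e_n,X)\xrightarrow{\ \cong\ }\Hom^*(Q_n,X)\hookrightarrow\Hom^*(e_{n+1},X)=H_*X(n+1)
\]
is injective. For $n\notin S$ it is injective because its source is zero. So each $H_*X(n)$ embeds in $H_*X(\infty)=0$. Hence $X=0$, and the generation criterion applies.
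\end{proof}

\begin{thm}\label{thm:cyclic}
The localizing ideals of $\mathrm{D}(\Cp)$ are the $\cD_S$ with $S\subseteq\NN^*$ open, and all of them are compactly generated. In particular, $\mathrm{D}(\Cp)$ satisfies the telescope conjecture.
\end{thm}

\begin{proof}
Let $\cL$ have support $S$. If $\infty\in S$, use Theorem~\ref{thm:nontorsion}. Otherwise $\cL$ contains the $\chi_n$ with $n\in S$ by Lemma~\ref{lem:finite}, and Lemma~\ref{lem:cyclic} applies.
\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:cyclic}, Corollary~\ref{cor:abelian} and Lemma~\ref{lem:spc}.

\section{Global representations of $E_p$ and $\FI$-modules}

From now on $\cC$ is $\VI$ or $\FI$. We prove Theorem~\ref{thm:C}(1) and finish the proof of Theorem~\ref{thm:D}. The one new ingredient is an orthogonality statement. Versions of it for modules appear in \cite{LR18,Nag19}, and it also follows from the injectivity of projective modules \cite{GL15b,PS22}. We give a direct proof for unbounded complexes, using the familiar splitting of a shifted free module (see \cite{CEFN14}).

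\begin{prop}\label{prop:shift}
If $X(\infty)$ is acyclic and $P$ is a free module, then $\Hom^*(X,P)=0$.
\end{prop}

\begin{proof}
Write $n\oplus r$ for the direct sum in $\VI$ and for the disjoint union in $\FI$. For a module $M$, define a module $EM$ by
\[
(EM)(n)=\colim_r M(n\oplus r).
\]
The term $r=0$ gives a natural map $\eta_M\colon M\to EM$. The functor $E$ is exact and preserves sums, so $E$ and $\eta$ pass to $\cD$. Since $(EX)(n)\cong X(\infty)$ for each $n$, we have $EX=0$ in $\cD$.

The space $(Ee_m)(n)$ has as a basis the injections $f$ of $m$ into $\bigcup_r(n\oplus r)$. Send $f$ to itself if its image lies in $n$, and to zero otherwise. This is natural in $n$: for $g\colon n\to n'$, the image of $(g\oplus\id)f$ lies in $n'$ exactly when that of $f$ lies in $n$. We obtain a retraction of $\eta_{e_m}$, and hence a retraction $\rho$ of $\eta_P$. For any $\varphi\colon\Sigma^tX\to P$ in $\cD$,
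\[
\varphi=\rho\circ\eta_P\circ\varphi=\rho\circ E\varphi\circ\eta_{\Sigma^tX}=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:FIVI}
Let $\cL\subseteq\cD$ be a localizing ideal with support $S$. Then
\[
\Loc_\otimes\langle\cA_S\rangle\subseteq\cL\subseteq\cD_S.
\]
The first inclusion is an equality if and only if $\cL$ is generated by bounded complexes. Both are equalities if $\infty\in S$ or if $S$ is finite.
\end{thm}

\begin{proof}
The inclusions follow from Corollary~\ref{cor:abelian}. A bounded complex in $\cL$ is a finite extension of shifts of its homology modules, which lie in $\cA_S$. This proves the second claim.

The ideal $\Loc_\otimes\langle\cA_S\rangle$ has support $S$. If $\infty\in S$, it equals $\cD_S$ by Theorem~\ref{thm:nontorsion}. If $S$ is finite, then every $X\in\cD_S$ is isomorphic to $X/X_{\ge m}$ for large $m$, and Lemma~\ref{lem:finite} applies.
\end{proof}

Thus the localizing ideals generated by bounded complexes are the $\Loc_\otimes\langle\cA_S\rangle$ with $S$ open. With Corollary~\ref{cor:abelian} and Lemma~\ref{lem:spc}, this proves Theorem~\ref{thm:C}(1).

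The last step is the argument of \cite[Corollary 5.5]{Xu26b}, now applied to every ideal whose support omits $\infty$. Such ideals need not be classified first.

\begin{cor}\label{cor:tel}
The smashing ideals of $\cD$ are $0$ and the $\cD_S$ with $S$ an open neighbourhood of $\infty$. All of them are compactly generated.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:nontorsion}, the localizing ideals with $\infty$ in their support are these $\cD_S$, and they are compactly generated, hence smashing. Let $\cL$ be smashing with $\infty\notin\supp\cL$. By Proposition~\ref{prop:shift}, the localizing subcategory $\cL^\perp$ contains every $e_n$. So $\cL^\perp=\cD$ and $\cL=0$.
\end{proof}

Theorems~\ref{thm:primetel} and~\ref{thm:cyclic} and Corollary~\ref{cor:tel} together prove Theorem~\ref{thm:D}.

\section{Complexes with torsion homology}

In this section we prove Theorem~\ref{thm:C}(2). We keep $\cC=\VI$ or $\FI$, and put
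\[
T=\Loc\langle\chi_n\mid n\in\NN\rangle.
\]
A complex concentrated at $n$ is a sum of shifts of summands of $\chi_n$. Hence $T$ is an ideal, and by Lemma~\ref{lem:finite} it equals $\Loc_\otimes\langle\chi_{n,k}\mid n\in\NN\rangle$. It is contained in $\cD_{\NN}$, the ideal of all complexes with torsion homology. Both ideals have support $\NN$. By Corollary~\ref{cor:abelian}, both meet $\cA$ in the torsion modules. It remains to show that they differ.

\begin{thm}\label{thm:counter}
There is a nonzero $X\in T^\perp$ such that each $H_iX$ has finite support. In particular, $T\neq\cD_{\NN}$.
\end{thm}

\begin{proof}
By noetherianity (Recollection~\ref{rec:spc}(b)), each $\chi_d$ has a resolution $R^d_\bullet$ by finitely generated free modules. Choose integers $0<n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:growth}
R^d_j\text{ is generated in levels }<n_i\text{ whenever }d,j\le2i.
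\end{equation}

We construct a complex $X=(\cdots\to X_2\to X_1\to X_0)$ of free modules. Put $X_0=Z_0=e_0$. Given $Z_{i-1}\subseteq X_{i-1}$, choose a direct sum $X_i$ of modules $e_n$ with $n\ge n_i$ that maps onto $(Z_{i-1})_{\ge n_i}$. Let $Z_i$ be the kernel of this map. Then
\[
H_iX=Z_i/(Z_i)_{\ge n_{i+1}}
\]
has finite support. Also $H_0X(0)=k$, so $X\neq0$.

A morphism $\varphi\colon\chi_d\to\Sigma^tX$ in $\cD$ is represented by a chain map with components $R^d_{i+t}\to X_i$. Let $N=\max\{d,|t|\}$. For $i>N$, the source of this component is generated in levels $<n_i$ by \eqref{eq:growth}. The target vanishes in those levels, so the component is zero. Hence $\varphi$ factors through the $t$-fold shift of the subcomplex
\[
X_N\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0.
\]
This subcomplex is a finite extension of shifts of free modules, and $\chi_d(\infty)=0$. Proposition~\ref{prop:shift} therefore gives $\varphi=0$. Thus $X\in T^\perp$. Being nonzero, $X$ does not lie in $T$.
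\end{proof}

\begin{rem}
For $\FI$ one can take $n_i=2i$. Indeed, $\chi_d$ has a projective Koszul resolution whose $j$th term is
\[
I\longmapsto\bigoplus_{f\colon[d]\hookrightarrow I}\Lambda^j\big(k^{I\setminus\mathrm{im}f}\big).
\]
This term is generated in level $d+j$, so the components in the proof vanish for $i>d+|t|$.
\end{rem}

\begin{rem}\label{rem:gap}
The ideal $T$ is called $T^D$ in \cite{Xu26b}. The ideal $\cD_{\NN}$ is not contained in $T$ and contains no $e_n$, which contradicts Theorems 5.3(2) and 6.13(2) of that paper. Their proofs use the equality $T=\cD_{\NN}$. The argument for it, given in the proof of Theorem 4.15 there, writes a complex $X$ as the homotopy colimit of the truncations $\tau_{\le n}\tau_{\ge-n}X$. However, the canonical maps at the two ends point in opposite directions. One end produces a homotopy limit, and localizing subcategories need not be closed under those. See \cite{Nee11} for related behaviour of unbounded complexes. For $\Cp$ the equality does hold, by Lemma~\ref{lem:cyclic}.
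\end{rem}

By Theorem~\ref{thm:FIVI}, a complete classification for $\VI$ and $\FI$ comes down to the following problem, which we leave open. By Corollary~\ref{cor:tel}, none of the ideals concerned is smashing.

\begin{quest}
For an infinite subset $S\subseteq\NN$, what are the localizing ideals between $\Loc_\otimes\langle\cA_S\rangle$ and $\cD_S$?
\end{quest}

\end{document}
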